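\documentclass[11pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\scal}{Scal}
\DeclareMathOperator{\ric}{Ric}
\DeclareMathOperator{\tr}{trace}
\newcommand{\Id}{\mathrm{I}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Curv}{S^2_B\Lambda^2\mathbb{R}^n}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ps}[2]{\langle #1,#2\rangle}

\title{A short proof of the Richard--Seshadri theorem on Ricci flow invariant cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Richard and Seshadri proved that nonnegative scalar curvature is the only
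nontrivial Ricci flow invariant nonnegativity condition which admits a nonzero
Ricci flat curvature operator. We give a short proof of this theorem in every
dimension $n\geq4$. It consists of a sum over a finite group and the first
derivative test for one function of the Ricci tensor.
\end{abstract}

Most applications of the Ricci flow to positively curved manifolds start from a
curvature condition that the flow preserves. Hamilton's maximum principle
\cite{Ham86} provides one for every closed convex $O(n)$-invariant cone of
algebraic curvature operators which is preserved by a certain quadratic ODE,
$\frac{d}{dt}R=Q(R)$. The definitions are recalled in Section~\ref{sec:def}.

Many such cones are known, notably from the work of B\"ohm and Wilking
\cite{BW} and of Wilking \cite{Wil}. In the other direction, Richard and
Seshadri \cite{RS} found a restriction that applies to all of them. It is
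reviewed in the survey \cite{Ric}, and it is used in \cite{RS2} to prove a
maximality property of nonnegative isotropic curvature in dimension $4$. Write
$\cC_{\scal}$ for the half-space of operators with nonnegative scalar
curvature.

\begin{thm}[{\cite[Theorem 0.1]{RS}}]\label{thm:main}
Let $n\geq4$ and let $\cC\subset\Curv$ be a closed convex $O(n)$-invariant cone
having the identity as an interior point. Suppose that $\cC$ is Ricci flow
invariant and that some nonzero element of $\cC$ is Ricci flat. Then
$\cC=\cC_{\scal}$ or $\cC=\Curv$.
\end{thm}

The aim of this note is to simplify the proof. By averaging, $\cC$ contains the
whole space $\cW$ of Weyl operators, and the problem is to find a scalar flat
element of $\cC$ outside $\cW$. We fix \emph{any} nonzero $W\in\cW$ and consider
the function
\[
F=\frac{\sum W_{ipkq}\ric_{ik}\ric_{pq}}{\scal^2}.
\]
If there were no such element, $F$ would have a maximum on $\cC\setminus\cW$,
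positive for one choice of the sign of $W$. Adding $sW$ to a maximum point does
not change $F$, but it adds $s$ times a nonzero square to the derivative of $F$
along the ODE. For large $s$ this is absurd.

\begin{rem}
The proof in \cite{RS}, the only earlier one we know of, depends on finding a
traceless Ricci operator $R_0$ and a Weyl operator $W$ with $B(R_0,W)=aR_0$ and
$a>0$, where $B$ is the polarization of $Q$ (Lemma 3.2 there). The pair is
extracted from $\mathbb{S}^{n-2}\times\mathbb{H}^2$. This takes the
B\"ohm--Wilking rules for $B$ on the irreducible components, the symmetry of the
trilinear form $\ps{B(\cdot,\cdot)}{\cdot}$, the behaviour of $Q$ on products
and a study of eigenspaces. The pair is then used in an argument with tangent
cones. The function $F$ replaces all of these steps. No example is needed, and
the only property of $Q$ that enters is Hamilton's evolution equation for the
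Ricci tensor.
\end{rem}

\begin{rem}
Two ideas are taken from \cite{RS}: the reduction to the case $\cW\subset\cC$ by
averaging, and the translation of an extremal point by a large Weyl operator.
Studying a quotient by $\scal^2$ goes back to Hamilton \cite{Ham82}. When $W$ is
the Weyl tensor of the evolving metric, the expression $F$ is, up to a constant
factor, the Weyl term in the evolution of $|\ric|^2/\scal^2$; see \cite{Kno,Cao}
for related pinching estimates. Here $W$ is frozen, and this term is itself the
quantity to be maximized.
\end{rem}

Section~\ref{sec:def} fixes the notation, Section~\ref{sec:flat} contains the
averaging step, and Section~\ref{sec:proof} proves the theorem. For
completeness, Hamilton's formula is checked in an appendix.

\section{Curvature operators, cones and Hamilton's ODE}\label{sec:def}

Throughout, $n\geq4$ and $(e_i)$ is the standard basis of $\mathbb{R}^n$. We
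denote by $\Curv$ the space of algebraic curvature operators, that is, of
self-adjoint endomorphisms $R$ of $\Lambda^2\mathbb{R}^n$ whose components
$R_{ijkl}=\ps{R(e_i\wedge e_j)}{e_k\wedge e_l}$ obey the first Bianchi identity.
The Ricci tensor and the scalar curvature of $R$ are
\[
\rho(R)_{ik}=\sum_jR_{ijkj},\qquad \scal(R)=\tr\rho(R)=2\tr R.
\]
Both $\Curv$ and the space $S^2\mathbb{R}^n$ of symmetric matrices carry the
inner product $\ps{X}{Y}=\tr(XY)$.

We use the classical orthogonal decomposition into irreducible representations
of $O(n)$ \cite[Theorem 1.114]{Bes}:
\begin{equation}\label{eq:decomp}
\Curv=\mathbb{R}\Id\oplus(S^2_0\mathbb{R}^n\wedge\id)\oplus\cW.
\end{equation}
Here $\cW\neq\{0\}$ is the kernel of the surjective map
$\rho:\Curv\to S^2\mathbb{R}^n$, and the last two summands add up to the
hyperplane $\cH=\{\scal=0\}$.

\begin{dfn}
We call $\cC\subset\Curv$ a curvature cone if it is a closed convex
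$O(n)$-invariant cone and the identity $\Id$ is an interior point of $\cC$.
\end{dfn}

Under the Ricci flow the curvature operator satisfies
$\partial_tR=\Delta R+2Q(R)$ \cite{Ham86}, where $Q(R)=R^2+R^\#$ has components
\begin{equation}\label{eq:Q}
Q(R)_{ijkl}=\sum_{p,q}\Bigl(\tfrac12R_{ijpq}R_{klpq}
+R_{ipkq}R_{jplq}-R_{iplq}R_{jpkq}\Bigr).
\end{equation}

\begin{dfn}
We call $\cC$ Ricci flow invariant if every solution of $\frac{d}{dt}R=Q(R)$
with $R(0)\in\cC$ lies in $\cC$ at all times $t\geq0$ at which it is defined.
\end{dfn}

As noted in \cite[Section 1]{RS}, it amounts to the same to ask that $Q$ lie in
the tangent cone of $\cC$ at each boundary point.

\section{The scalar flat part of a curvature cone}\label{sec:flat}

The following fact is obtained in \cite[Proposition A.5]{RS} from dual cones and
the Haar measure. A finite sum is enough.

\begin{lem}\label{lem:linear}
If $\cC$ is a curvature cone, then $\cC\cap\cH$ is an $O(n)$-invariant vector
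space.
\end{lem}

\begin{proof}
The set $\cC\cap\cH$ is an invariant convex cone, so it suffices to show that
$-R\in\cC$ for each $R\in\cC\cap\cH$. Let $G\subset O(n)$ be the group of signed
permutation matrices, and let $S=\sum_{g\in G}g.R$. Being fixed by the sign
changes, $S$ is diagonal in the basis $(e_i\wedge e_j)_{i<j}$. Being fixed by
the permutations, it has equal diagonal entries. Its trace is zero, so $S=0$.
Hence $-R=\sum_{g\neq\id}g.R\in\cC$.
\end{proof}

\section{Invariant cones containing a nonzero Weyl operator}\label{sec:proof}

A curvature operator $R$ acts on $A\in S^2\mathbb{R}^n$ by
\[
(\mathring{R}A)_{ik}=\sum_{p,q}R_{ipkq}A_{pq}.
\]
The endomorphism $\mathring{R}$ of $S^2\mathbb{R}^n$ is self-adjoint, since
$R_{ipkq}=R_{piqk}$. It is nonzero if $R\neq0$, since
$\ps{\mathring{R}(yy^T)}{xx^T}=\ps{R(x\wedge y)}{x\wedge y}$ and the sectional
curvatures determine $R$. In this notation, the reaction terms in Hamilton's
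equations for the Ricci and scalar curvatures \cite[Section 7]{Ham82} read
\begin{equation}\label{eq:ham}
\rho(Q(R))=\mathring{R}\,\rho(R),\qquad \scal(Q(R))=|\rho(R)|^2.
\end{equation}

\begin{prop}\label{prop:main}
Let $\cC$ be a Ricci flow invariant curvature cone with $\cW\subset\cC$. Then
some element of $\cC\setminus\cW$ is scalar flat.
\end{prop}

\begin{proof}
Suppose not. Fix a nonzero $W\in\cW$ and define, for $R\in\cC\setminus\cW$,
\[
F(R)=\frac{\ps{\mathring{W}\rho(R)}{\rho(R)}}{\scal(R)^2}.
\]
Both $F$ and its domain are invariant under positive scalings and under
translations by $\cW$. So $F$ takes all its values on the compact set
$\{R\in\cC\cap\cW^\perp : |R|=1\}$, and it attains its maximum.

The numerator of $F$ is a nonzero polynomial in $R$, because $\mathring{W}$ is
self-adjoint and nonzero and $\rho$ is onto. As $\cC$ has interior points, $F$
is not identically zero. Replacing $W$ by $-W$ if necessary, we may assume that
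the maximum is positive. Let $R$ be a maximum point, and put $A=\rho(R)$ and
$\sigma=\scal(R)$. Then $\mathring{W}A\neq0$.

For every $s\in\mathbb{R}$, the operator $R+sW$ is also a maximum point. The
solution of the ODE starting there stays in $\cC\setminus\cW$ for a short time,
so the initial derivative of $F$ along it is nonpositive. By \eqref{eq:ham}, the
initial derivatives of $\rho$ and $\scal$ are $\mathring{R}A+s\mathring{W}A$ and
$|A|^2$. Therefore
\[
0\ \geq\ \frac{dF}{dt}\Big|_{t=0}
=\frac{2s}{\sigma^2}\,|\mathring{W}A|^2
+\frac{2}{\sigma^2}\ps{\mathring{W}A}{\mathring{R}A}
-\frac{2|A|^2}{\sigma^3}\ps{\mathring{W}A}{A}.
\]
The last two terms do not depend on $s$, so this fails for large $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma~\ref{lem:linear}, $\cV=\cC\cap\cH$ is a subrepresentation of $\cH$. It
contains a nonzero element of the irreducible space $\cW$, so it contains $\cW$.
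By Proposition~\ref{prop:main}, $\cV\neq\cW$. Since $\cH/\cW$ is irreducible by
\eqref{eq:decomp}, we get $\cV=\cH$. Thus $\cC$ contains
$\cH+\mathbb{R}_{\geq0}\Id=\cC_{\scal}$. If $\cC$ also has an element $R$ of
negative scalar curvature, it contains the opposite half-space
$\cH+\mathbb{R}_{\geq0}R$ as well, and $\cC=\Curv$.
\end{proof}

\begin{rem}
The proof of Proposition~\ref{prop:main} does not use $O(n)$-invariance, and it
uses convexity only to know that $\cC+\cW=\cC$. Its conclusion therefore holds
for every closed set with nonempty interior which is preserved by positive
scalings, by translations by $\cW$ and by the ODE. The dimension enters only
through $\cW\neq\{0\}$. For $n=3$ the proposition is false, as the cone of
nonnegative Ricci curvature shows.
\end{rem}

\appendix
\section{The Ricci tensor of $Q(R)$}

We recall the standard verification of \eqref{eq:ham}. Setting $l=j$ in
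\eqref{eq:Q} and summing over $j$ gives
\[
\rho(Q(R))_{ik}=\bigl(\mathring{R}\,\rho(R)\bigr)_{ik}
+\frac12\sum_{j,p,q}R_{ijpq}R_{kjpq}-\sum_{j,p,q}R_{ipjq}R_{jpkq}.
\]
The factor $R_{ipjq}$ is skew in $(j,q)$, and the Bianchi identity gives
$R_{jpkq}-R_{qpkj}=R_{kpjq}$. The last sum is therefore
$\frac12\sum R_{ipjq}R_{kpjq}$, and it cancels the term before it. This proves
the first formula. The second follows by taking the trace, since
$\tr(\mathring{R}A)=\ps{\rho(R)}{A}$.

\end{document}
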